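# The Geodesic Farthest-Edge Voronoi Diagram of a Simple Polygon in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *geodesic farthest-edge Voronoi diagram* of a simple polygon partitions the polygon according to which edge is farthest, with distance measured along shortest paths inside the polygon. We give a deterministic linear-time algorithm that constructs the whole diagram. Lubiw and Naredla [Symposium on Computational Geometry, 2023] found the geodesic edge center, and the restriction of the diagram to the polygon boundary, in linear time for polygons in general position. They left the whole diagram as an open problem. Our algorithm needs no general position assumption, and it works for any subset of the edges with arbitrary additive weights. It finds the center in the same generality.

The main new fact is that the geodesic diagram is part of a Euclidean one: it is a subtree of the medial axis of a convex set, and that set can be read off from the polygon boundary.

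## 1 Introduction

The farthest-point Voronoi diagram of the vertices of a convex polygon can be built in linear time [1]. We prove the same bound when the polygon is only assumed to be simple and the sites are its edges.

Let $P$ be a simple polygon with $n$ vertices. Let $S$ be a nonempty set of edges and vertices of $P$, called ***sites***, each with a real weight $w_s$. Write $d(x,s)$ for the length of the shortest path in $P$ from the point $x$ to the site $s$, and put
$$f_s(x)=w_s+d(x,s),\qquad r(x)=\max_{s\in S}f_s(x).$$
A site $s$ is ***farthest*** from $x$ if $f_s(x)=r(x)$. The ***farthest-site Voronoi diagram*** partitions $P$ by farthest site, and a ***center*** is a point that minimizes $r$. Taking all the edges, with weight zero, gives the farthest-edge diagram and the geodesic edge center.

**Theorem 1.** *For every simple polygon, every set of edge and vertex sites, and all weights, the farthest-site Voronoi diagram has size $O(n)$. The diagram and a center can be computed deterministically in $O(n)$ time.*

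Lubiw and Naredla [18] gave a linear-time algorithm for the geodesic edge center under general position assumptions, and asked whether the farthest-edge diagram can be found in linear time. Theorem 1 answers their question and contains their theorem.

**Background on Farthest Voronoi Diagrams in Polygons.** For $m$ point sites, Aronov, Fortune and Wilfong [4] gave an $O((n+m)\log(n+m))$ time algorithm, and Wang [23] reached the optimal $O(n+m\log m)$. Brewer and Wang [7] construct an implicit version of that diagram. When the sites are vertices, Oh, Barba and Ahn [19] obtained $O(n\log\log n)$ time, and Barba [5] obtained expected linear time, allowing weights. The vertex center was found in $O(n\log n)$ time by Pollack, Sharir and Rote [21], and in linear time by Ahn et al. [3].

For edge sites, the nearest diagram is the medial axis, which takes linear time [10]. The algorithms we know of for the whole farthest diagram require a convex polygon. They take $O(n\log n)$ time [11] or expected linear time [15].

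## 2 Overview of the Algorithm

As in [4, 5, 19], we first find the diagram on the boundary $\partial P$ and then extend it inward. The difficulty in both phases is that a single function $f_s$ may have linear complexity, so operations on a few sites do not take constant time.

**Phase I: Finding the Diagram on the Polygon Boundary (Section 4).** For the full set of unweighted edges in general position, this was done in [18] by adapting the matrix search of Hershberger and Suri [14]. We give a different algorithm that allows weights. Across a diagonal, we describe distances as functions of the *direction* in which a path crosses it. All the sites on one side are then summarized by a single function of one variable. We search a matrix built from the pieces of this function. The idea of making the successive rounds of that search geometrically cheaper comes from [14].

**Phase II: Extending the Diagram to the Interior (Section 5).** We show that the gradient of $r$ turns monotonically, through exactly one revolution, during a walk around the Voronoi tree. It follows that the tangent planes of $r$ along the tree have an upper envelope in which the same tree appears. The polygon can then be forgotten. We compute the envelope with the algorithm of Klein and Lingas [16], which generalizes [1]. Chord oracles and $\epsilon$-nets, the tools used for the center in [3, 18], are not needed.

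## 3 Preliminaries

**Notation and Definitions.** We use a real RAM on which semialgebraic problems of constant size take constant time. The polygon may have straight angles. A triangulation [9], a diagonal that splits a polygon in a balanced way [8], and the shortest path map of a vertex [13] can each be found in linear time. Cutting along a diagonal does not change distances within either part.

The shortest path $\pi(x,s)$ is unique, and a locally shortest path to $s$ is shortest. Each $f_s$ is 1-Lipschitz and convex along geodesics [17, 21], and hence so is $r$.

An ***anchor*** of $x$ for $s$ is either of the following:

- a vertex $v\ne x$ on the first segment of $\pi(x,s)$, in which case $f_s(x)=f_s(v)+|x-v|$;
- the line through $s$, if $\pi(x,s)$ is a perpendicular to $s$, possibly of length zero. Then $f_s(x)-w_s$ is the distance to this line.

Finitely many such formulas describe $f_s$, and their gradients agree where they meet. So $f_s$ is continuously differentiable away from the vertices of $P$. Its gradient $u_s(x)$ is the unit vector opposite to the first segment of $\pi(x,s)$. On an edge site $s$ itself, it is the inward normal.

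**Ties and General Position.** Number the sites, and add an infinitesimal $\eta_i$ to the $i$th weight, where $\eta_1\gg\eta_2\gg\cdots$. We compute the diagram for these weights and output its limit. Thus a two-dimensional tie goes to the site of lower number. Appendix A.1 shows that this costs a constant factor, and that the angle-bisector rule of [18] can be used instead. The perturbed weights have the following properties.

- **(G1)** The weights are distinct, and no two functions $f_s$ agree at a vertex of $P$.
- **(G2)** No point has four farthest sites, and no point of $\partial P$ has three.
- **(G3)** Where two functions $f_s$ agree on an edge of $P$, their derivatives along that edge differ.

**Properties of Farthest Sites.** The first property is the usual inequality for crossing paths [4, 18].

**Lemma 2.** *Let $x,x'$ be points, and let $s,s'$ be points or edges, occurring in the order $x,x',s,s'$ around the boundary of a simple polygon. Consecutive ones may touch. Then*
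$$d(x,s)+d(x',s')\ \ge\ d(x,s')+d(x',s).$$
*In particular, for sites, $f_{s'}-f_s$ is at least as large at $x'$ as at $x$.*

*Proof.* The paths $\pi(x,s)$ and $\pi(x',s')$ meet. Exchange their tails. ∎

Suppose that $x$ is not a vertex and $s$ is farthest from $x$. The ***forward ray*** of $(x,s)$ leaves $x$ in direction $u_s(x)$ and ends where it next meets $\partial P$. The following lemma is the analogue of an extension property in [4, 18].

**Lemma 3.** *Distinct farthest sites of $x$ have distinct gradients at $x$. At every point of the forward ray of $(x,s)$ other than $x$, the only farthest site is $s$, and the shortest path to $s$ runs back along the ray.*

*Proof.* If two gradients agree, the two paths run together until they meet $\partial P$. If they meet it at a vertex, (G1) fails there. Otherwise both paths end inside the same edge, so the sites are equal.

Prolonging $\pi(x,s)$ along the ray keeps it locally shortest, so $f_s$ grows at rate 1. No other function grows faster. A function tied with $f_s$ at $x$ has a different gradient, so it initially grows more slowly. ∎

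Let $\mathcal V$ be the set of points with more than one farthest site. Let $J$ be the set of points that lie on one of their own farthest sites. In the unweighted problem on all edges, $J$ is empty.

**Lemma 4** (proved in Appendix A.2).

1. *$\mathcal V$ is a finite forest with $C^1$ edges. Its leaves are the points of $\mathcal V\cap\partial P$, and its other nodes have degree three. Along an edge, the gradient of each of the two sites points transversally into the region of that site.*
2. *$J$ is empty, or is a point or segment contained in the heaviest site.*
3. *$\mathcal V$ has at most one component, unless $J$ is a segment with both endpoints in $\mathcal V$. In that case it has two, separated by the forward ray from the midpoint of $J$.*

## 4 Phase I: Finding the Diagram on the Polygon Boundary

A ***boundary diagram*** of a set of sites on a chain is a partition of the chain into intervals, listed in order. Each interval lies within one edge, and carries a farthest site from the set, an anchor, and the resulting formula, all valid in its interior.

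**Theorem 5.** *A boundary diagram of $S$ on $\partial P$ can be found in $O(n)$ time.*

### 4.1 Sites Across a Diagonal

Let $Q$ be $P$ or a subpolygon cut off by diagonals, and let $k$ be its number of vertices. Place a diagonal $K=ab$ of $Q$ on the vertical axis, with $a$ below $b$, and identify each point of $K$ with its ordinate $y$. An ***object*** is a point or an edge of one of the two boundary chains from $a$ to $b$. For an object $z$, define the concave function
$$C_z(\lambda)=\min_{y\in K}\bigl(d(y,z)+\lambda y\bigr),\qquad -1\le\lambda\le1 .$$
Up to signs this is a Legendre transform, and part 1 of the next lemma is Fenchel duality.

**Lemma 6.**

1. *If the point $x$ and the object $z$ are on opposite sides of $K$, then $d(x,z)=\max_\lambda\bigl(C_x(\lambda)+C_z(-\lambda)\bigr)$.*
2. *If $z$ precedes $z'$ on one chain from $a$ to $b$, then $C_{z'}-C_z$ is nondecreasing.*

*Proof.* (1) We have $d(x,z)=\min_y(d(y,x)+d(y,z))$, which is at least $C_x(\lambda)+C_z(-\lambda)$ for every $\lambda$. Extend both convex summands to all real $y$, with slope $-1$ below $a$ and slope $1$ above $b$. At a minimizer $y^*\in K$ of the sum they have opposite subgradients $-\lambda$ and $\lambda$, with $|\lambda|\le 1$. This $\lambda$ gives equality.

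(2) Let $\lambda<\mu$. Let $y$ attain $C_z(\lambda)$ and let $y'$ attain $C_{z'}(\mu)$. We need
$$C_{z'}(\lambda)+C_z(\mu)-C_z(\lambda)-C_{z'}(\mu)\le0 .$$
If $y\le y'$, bound the first two terms using $y'$ and $y$ respectively. The left side is then at most $(\lambda-\mu)(y'-y)\le 0$. If $y>y'$, use $y$ and $y'$ instead. The left side is then at most $D(y)-D(y')$, where $D=d(\cdot,z')-d(\cdot,z)$. By Lemma 2, $D$ is nonincreasing on $K$. ∎

On each chain, ***mark*** the vertices and the points $x$ at which the last turning vertex of $\pi(a,x)$ or $\pi(b,x)$ changes. The shortest path maps of $a$ and $b$ give these $O(k)$ marks in order. For objects on one chain, let $\delta(z,z')$ be one plus the number of marks in the smallest subchain containing both.

**Lemma 7** (proved in Appendix B). *Each $C_z$ is described by a list $L_z$ of pieces, ordered by $\lambda$. After $O(k)$ preprocessing the following hold.*

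1. *A piece consists of an interval and a point $v=(v_1,v_2)$ visible from $K$ on the side of $z$. On that interval,*
$$C_z(\lambda)=d(v,z)+\lambda v_2+|v_1|\sqrt{1-\lambda^2}.$$
*Only $O(1)$ pieces have length zero. In every other piece, $v$ is a vertex or the point $z$ itself.*
2. *The $i$th piece is available in constant time. For the points $z$ between two consecutive marks, it is available as a function of $z$ of constant complexity.*
3. *$L_z$ and $L_{z'}$ have a common prefix and a common suffix that together omit $O(\delta(z,z'))$ pieces. "Common" means that the intervals agree and $C_z-C_{z'}$ is constant on the prefix and on the suffix. Their lengths can be found in constant time.*
4. *There are $O(k)$ labels, each with a fixed value of $\lambda$. In the list of any mark or edge, the breakpoints between consecutive pieces carry distinct labels and have the values of those labels.*

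**Lemma 8.** *A boundary diagram of any set of sites on one side of $K$, on the chain on the other side, can be found in $O(k)$ time.*

*Proof.* Put $B_s(\lambda)=w_s+C_s(-\lambda)$ and $H=\max_sB_s$. By Lemma 6(1),
$$\max_s f_s(x)=\max_\lambda\bigl(C_x(\lambda)+H(\lambda)\bigr).\tag{1}$$
We will twice use the following consequence of the Cauchy–Schwarz inequality:

$(\ast)$ If $O(k/2^h)$ nonnegative numbers $\delta_i$ have sum $O(k)$, then $\sum_i\sqrt{\delta_i}=O(k/2^{h/2})$.

**Step 1: Constructing $H$.** Order the sites from $b$ to $a$. If $s'$ follows $s$, then $B_{s'}-B_s$ is nondecreasing by Lemma 6(2). It has at most one zero. Otherwise two pieces would have the same formula, hence the same vertex $v$, and $f_s(v)=f_{s'}(v)$ would contradict (G1).

By Lemma 7(3), we can evaluate this difference in $O(\log(2+\delta))$ time, where $\delta=\delta(s,s')$. To do so, move $\lambda$ to the nearest value in the range of the non-common pieces, and use binary search among those pieces. A binary search over their breakpoints finds the zero in $O(\log^2(2+\delta))$ time.

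In the manner of Overmars and van Leeuwen [20], build a balanced binary tree on the sites from the bottom up. The envelopes of the two children of a node cross at most once. Store this ***switch value*** at the node, or $\pm\infty$ if one child always wins. The winning site of a subtree at a given $\lambda$ is then found by one descent.

Consider a node whose first and last sites have span $\delta$. We can compare its two children at any $\lambda$ in $O(\log(2+\delta))$ time, and this tells us on which side of $\lambda$ the unknown switch value lies. First test $\lambda=\pm1$. Then descend in each child, applying the test to the stored switch values. This finds the two sites that win at the unknown value, and we compute the zero of their difference. The cost is $O(\log^2(2+\delta))=O(\sqrt\delta)$. By $(\ast)$, the nodes at height $h$ cost $O(k/2^{h/2})$, so the total is $O(k)$.

A traversal of the tree now lists the winning sites and their intervals. Split each interval into pieces by walking along the list of its site. A label is interior to at most one of the intervals. When the winner changes from $s$ to $s'$, the position in the list shifts by $O(\delta(s,s'))$, and these shifts sum to $O(k)$. So in $O(k)$ time we obtain closed intervals $I_1,I_2,\dots$ of positive length, in order, each with one site and one formula for $H$. We call them ***columns***.

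**Step 2: The best column for each mark.** Define
$$M(x,j)=\max_{\lambda\in I_j}\bigl(C_x(\lambda)+H(\lambda)\bigr).$$
Suppose that $x$ precedes $x'$ and $j<j'$. Since $C_{x'}-C_x$ is nondecreasing,
$$M(x',j')-M(x,j')\ge\min_{I_{j'}}(C_{x'}-C_x)\ge\max_{I_j}(C_{x'}-C_x)\ge M(x',j)-M(x,j).\tag{2}$$
So $M$, with the marks as rows, is totally monotone. We find its leftmost row maxima with the SMAWK algorithm [2].

Round $h$ of SMAWK works on every $2^h$th row and on $O(k/2^h)$ columns. It makes two passes. The first discards columns using a stack. A new column is compared with the top column in the row given by the stack height, and we store a column's entry in its row when we push it. The second pass, made after the recursive call, scans a monotone staircase to fill in the remaining rows. Thus each pass evaluates $O(k/2^h)$ entries, the column never decreases, and the row moves by $O(2^h)$ marks between evaluations.

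Let $\lambda^*$ be the smallest maximizer in $M(x,j)$. The ***contact*** $c(x,j)$ is the position in $L_x$ of the first piece whose right endpoint $\mu$ satisfies $\mu\ge\lambda^*$. Given the contact, the entry takes constant time. By concavity, $\mu\ge\lambda^*$ holds exactly when either $\mu\ge\max I_j$, or $\mu\in I_j$ and the right derivative of $C_x+H$ at $\mu$ is at most zero. This test also takes constant time. Hence exponential search from the previous contact costs $O(\log(2+\Delta))$, where $\Delta$ is the change in contact. We bound the total change in one pass.

- *Changing the row.* The test gives the same answers for $x$ and $x'$ on the common prefix and suffix, apart from $O(1)$ pieces at their ends. Hence
$$|c(x,j)-c(x',j)|=O(\delta(x,x')).\tag{3}$$
These changes sum to $O(k)$.
- *Changing the column from $j$ to $j'>j$.* The contact passes only breakpoints in $[\min I_j,\max I_{j'}]$. Each label lies in at most three of these ranges during a pass. These changes also sum to $O(k)$.

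By $(\ast)$, round $h$ costs $O(k/2^{h/2})$, and all rounds together cost $O(k)$.

**Step 3: Between marks.** Let $x_0,x_1$ be consecutive marks, with best columns $j_0\le j_1$. By (2), only the columns $j_0,\dots,j_1$ matter between them. One more staircase pass finds $c(x_0,j)$ for all such pairs in $O(k)$ total time. By (3) and Lemma 7(2), each $M(\cdot,j)$ is then a known function of constant complexity on the segment $x_0x_1$. The differences of these functions are monotone by (2), so a stack scan finds their upper envelope in $O(1+j_1-j_0)$ time. These times sum to $O(k)$.

If $s$ is the site of column $j$, then $M(x,j)\le f_s(x)$. So by (1) the site of a winning column is farthest. If $\pi(x,s)$ turns before crossing $K$, or passes through $a$ or $b$, then an anchor is the last turning vertex (or the start) of $\pi(a,x)$ or $\pi(b,x)$. Otherwise an anchor is the vertex of the column or the line through $s$. The contact and the column determine which case holds, so $O(1)$ further cuts per interval give the anchors. ∎

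### 4.2 Reducing to Sites Across a Diagonal

**Lemma 9.** *Let $X$ and $Y$ be complementary closed chains of $\partial Q$ that end at vertices. A boundary diagram on $X$ of any set of sites in $Y$ can be found in $O(k)$ time.*

*Proof.* By Lemma 2, as a point moves along $X$, its farthest site moves along $Y$ in the same cyclic direction. Cut $Q$ by a balanced diagonal $ab$, and apply Lemma 8 in both directions. It remains to handle points and sites on the same side. Only one side needs a recursive call.

If $a,b\in Y$, one side has no edge of $X$. If $a,b\in X$, one side has no site, after we assign any sites at $a$ and $b$ to the other side. Otherwise we may suppose that the cyclic order is $X_1,a,X_2,Y_2,b,Y_1$, where the subscripts give the side. Find the farthest site from $a$ in $O(k)$ time. If it lies in $Y_1$, then so does the farthest site of every point of $X_2$, and we recurse on side 1 only. The other case is symmetric.

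By monotonicity, the winner changes at most twice between the sites of the two sides. So merging the results produces at most the sum of their sizes plus $O(1)$ intervals. Both size and time therefore satisfy $t(k)\le t(2k/3+O(1))+O(k)$. ∎

The next lemma adapts the separator argument of Suri [22] and its version for edges in [18].

**Lemma 10.** *In $O(n)$ time we can cut $\partial P$ at vertices into at most five chains, and choose at most seven exceptional sites, so that the following holds. If $x$ is a non-vertex point of one of the chains, then each farthest site of $x$ is exceptional or lies in the complementary closed chain.*

*Proof.* Start at a vertex $x_0$. For $i=0,1,2$, let $s_{i+1}$ be the farthest site from $x_i$, which is unique by (G1). Walk counterclockwise from $x_i$, for a positive distance, to the first point $x_{i+1}$ at which $s_{i+1}$ ends.

We claim that the three walks together exceed one circuit. Suppose they do not. Then $s_1,s_2,s_3$ are distinct. Let $t_2,t_3,t_1$ be the ends of $\pi(x_0,s_2),\pi(x_1,s_3),\pi(x_2,s_1)$. The cyclic order is $x_0,t_1,x_1,t_2,x_2,t_3$, and three applications of Lemma 2 give
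$$\begin{aligned}
d(x_0,t_2)+d(x_2,t_1)+d(x_1,t_3)&\ge d(x_0,x_2)+d(t_1,t_2)+d(x_1,t_3)\\
&\ge d(x_0,x_1)+d(t_1,t_2)+d(x_2,t_3)\\
&\ge d(x_0,t_1)+d(x_1,t_2)+d(x_2,t_3).
\end{aligned}$$
Adding the three weights yields
$$f_{s_2}(x_0)+f_{s_3}(x_1)+f_{s_1}(x_2)\ge r(x_0)+r(x_1)+r(x_2).$$
This contradicts the uniqueness of the farthest sites, and proves the claim.

Cut at $x_0,x_1,x_2$ and make $s_1,s_2,s_3$ exceptional. Repeat the construction clockwise from $x_0$. Also make the heaviest site exceptional.

Suppose that a site $s$ violates the statement for a point $x$ of a chain $X$. Then $s\subseteq X$, and $x\notin s$ by Lemma 4(2). By symmetry, assume that $s$ follows $x$ counterclockwise in $X$. By the claim, $X$ lies within one of the walks, say from $x_i$ to $x_{i+1}$. The order is then $x_i,x,s,s_{i+1}$. Lemma 2 gives $f_{s_{i+1}}(x)>f_s(x)$, a contradiction. ∎

*Proof of Theorem 5.* Apply Lemma 9 to each chain from Lemma 10. Also apply it to each exceptional site $s$ alone, with $Y=s$; on $s$ itself, $f_s=w_s$. Merge these $O(1)$ diagrams by one scan of $\partial P$. ∎

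## 5 Phase II: Extending the Diagram to the Interior

The boundary diagram gives us $J$, the farthest site of every vertex, and the leaves of $\mathcal V$, which are the points where the site changes. By Lemma 4(3), we can divide the leaves among the at most two components in $O(n)$ time.

Fix a component $\mathcal T$, with leaves $p_1,\dots,p_q$ in counterclockwise order. Let $\Gamma_i$ be the path in $\mathcal T$ from $p_i$ to $p_{i+1}$, with indices taken cyclically. The region immediately to its right belongs to a single site $s_i$. For $x\in\Gamma_i$, define functions on the *whole plane* by
$$\ell_{i,x}(y)=r(x)+\langle y-x,\;u_{s_i}(x)\rangle,\qquad G_i=\max_{x\in\Gamma_i}\ell_{i,x},\qquad G=\max_iG_i .$$

### 5.1 The Voronoi Tree Is Euclidean

Geodesic convexity gives $\ell_{i,x}(y)\le r(y)$ when $y$ is visible from $x$. Two points of $\mathcal T$ need not see each other, but we show that the inequality holds for them nevertheless.

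**Theorem 11.**

1. *Along $\Gamma_i$, the vector $u_{s_i}$ turns weakly counterclockwise, sweeping a closed arc $U_i$ of the unit circle. The arcs $U_1,\dots,U_q$ are pairwise disjoint and occur in counterclockwise order.*
2. *$G=r$ on $\mathcal T$.*
3. *The set $\mathcal D$ of points where two or more of the $G_i$ equal $G$ consists of $\mathcal T$ and $q$ rays, which prolong $\mathcal T$ tangentially at its leaves.*

*Proof.* Let $x$ lie on an edge of $\mathcal T$, and let $t$ be a unit tangent to that edge at $x$. The gradients of the two sites of the edge have the same inner product with $t$, and by Lemma 4(1) they point to opposite sides. So they are obtained by rotating $t$ through $-\alpha$ (for the right site) and $\alpha$ (for the left site), where $0<\alpha<\pi$. Let $A(x,t)$ be the closed arc between them whose midpoint is $t$. The arcs $A(x,t)$ and $A(x,-t)$ are complementary.

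The derivative of $r$ in direction $t$ is $\cos\alpha$. Hence, for a unit vector $e$,
$$\text{the derivative of } r-\langle\cdot,e\rangle\text{ in direction }t\text{ is}\ge0\iff e\notin\operatorname{int}A(x,t).\tag{4}$$

At a node of degree three, each of the three regions contains its own forward ray. So the regions have the same cyclic order as their gradients. The arcs of the three outgoing edges are therefore the three arcs into which these gradients cut the circle.

*Part 1.* Tour the tree along $\Gamma_1,\dots,\Gamma_q$, carrying the vector $u=u_{s_i}$ on $\Gamma_i$. On reaching a leaf $p$ with tangent $t$, rotate $u$ counterclockwise through $A(p,t)$, which we call the ***gap*** at $p$. Then $u$ varies continuously.

The vector $u$ never turns clockwise. Where the anchor is a line, $u$ is constant. Where the anchor is a vertex $v$, we have $u=(x-v)/|x-v|$, and $x$ moves to the left of $u$, so $u$ turns counterclockwise.

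The ***excursion*** from $(x,t)$ is the part of the tour from passing $x$ in direction $t$ until returning to $x$ along the same edge. We claim that during this excursion $u$ sweeps $A(x,t)$ exactly once. The proof is by induction from the leaves.

- At a leaf, this is the definition of the tour.
- As $x$ slides backward along an edge, the turning added at the two ends of the excursion equals the motion of the two ends of $A(x,t)$. These ends never meet, so the claim is preserved.
- At a node, the excursion from the incoming edge consists of the excursions along the other two edges. By the description of nodes above, their two arcs join to form the arc of the incoming edge.

The whole tour consists of the excursions from $(x,t)$ and $(x,-t)$. So $u$ makes exactly one revolution. Every gap has positive length, and Part 1 follows.

*Part 2.* Fix $x_0\in\Gamma_i$ and put $u_0=u_{s_i}(x_0)$. Follow the path in $\mathcal T$ from $x_0$ to any point $x_1$. At an intermediate point $x$ with tangent $t$, the visit of $\Gamma_i$ to $x_0$ belongs to the excursion from $(x,-t)$. Hence $u_0\in A(x,-t)$. By (4), the function $r-\langle\cdot,u_0\rangle$ is nondecreasing along the path. Thus
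$$\ell_{i,x_0}(x_1)\le r(x_1)\qquad\text{for all }x_1\in\mathcal T.\tag{5}$$
Equality holds when $x_1=x_0$, which proves Part 2. Every point of $\mathcal T$ lies on at least two of the paths $\Gamma_i$, so also $\mathcal T\subseteq\mathcal D$.

*Part 3.* Consider a point $y=x+\tau e$, where $x\in\mathcal T$, $\tau>0$, and $e$ is a value that $u$ takes while the tour is at $x$. By (5), each of the affine functions $\ell$ satisfies
$$\ell(y)\le r(x)+\tau\langle e,\nabla\ell\rangle,$$
with equality for those based at $x$.

If $e=u_{s_i}(x)$ with $x\in\Gamma_i$, then only functions with gradient $e$ attain $G(y)$. By Part 1, only $G_i$ does. If $x$ is a leaf and $e$ lies in its gap, then the maximum is attained exactly for the end or ends of the gap nearest to $e$. So $y\in\mathcal D$ if and only if $x$ is a leaf and $e$ is the midpoint of its gap, which is the tangent there.

It remains to see that every $y\notin\mathcal T$ has this form. Choose $x\in\mathcal T$ to minimize $r(x)+|y-x|$, and put $e=(y-x)/|y-x|$. By minimality and (4), $e$ is not interior to $A(x,t)$ for any direction $t$ in which $\mathcal T$ leaves $x$. The remaining vectors are exactly the values taken by $u$ at $x$. ∎

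Inside the convex set $\{G\le R\}$, the distance to its boundary is $R-G$. So for large $R$, the tree $\mathcal T$ is part of the medial axis of this set.

### 5.2 Computing the Tree

The functions $G_i$ were defined from the unknown tree, but they can be recovered from the boundary. A ***fan*** is a function
$$g(y)=\kappa+\max_{u\in I}\langle y-v,u\rangle,$$
where $I$ is a closed arc of the unit circle, possibly a single direction.

**Lemma 12.** *In $O(n)$ time we can express $G_1,\dots,G_q$ as maxima of $O(n)$ fans in total. The arcs of the fans have disjoint interiors and are listed in counterclockwise order.*

*Proof.* Take an interval of the boundary diagram, with site $s$. For a point $z$ in its interior, let $z'$ be the anchor if that is a vertex, and otherwise the foot of the perpendicular on $s$. Call $z$ ***lit*** if $s$ is not farthest from $z'$ and the segment $zz'$ is transversal to $\partial P$ at $z$. We know the farthest site of every vertex, and $s$ is farthest from a foot only if that foot lies in $J$. So the lit points form $O(n)$ intervals, which we find in $O(n)$ time.

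We claim that, with finitely many exceptions, forward rays match the lit points bijectively with the pairs $(x,s)$ in which $x\in\mathcal V$ and $s$ is farthest from $x$. We disregard the leaves, the endpoints of intervals, and the finitely many transversal segments $zz'$ that pass through a further vertex.

Let $z$ be lit, and walk from $z$ toward $z'$. The site $s$ is uniquely farthest at $z$ and is not farthest at $z'$. So we reach a first point $x\in\mathcal V$, and the forward ray of $(x,s)$ ends at $z$.

Conversely, suppose that the forward ray of $(x,s)$ ends at $z$. Then $x$ lies strictly between $z$ and $z'$. If $s$ were farthest from $z'$, it would be uniquely farthest from $x$. This follows from (G1) and the Lipschitz property if $z'$ is a vertex, and from Lemma 3 otherwise. Hence $z$ is lit. Finally, by Lemma 3, these forward rays are disjoint apart from their starting points. This proves the claim.

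The rays from $\Gamma_i$ leave it to the right and avoid $\mathcal V$. So they reach the boundary chain from $p_i$ to $p_{i+1}$, in the order of their starting points. If $\mathcal V$ has two components, the rays also avoid the separating ray of Lemma 4(3), and we keep only the lit points on the side of $\mathcal T$.

Along a forward ray, the gradient is constant and $r$ grows at rate 1. Therefore
$$\ell_{i,x}(y)=r(z)+\langle y-z,u_s(z)\rangle=f_s(z')+\langle y-z',u_s(z)\rangle .$$
A lit interval with a vertex anchor $v$ thus contributes a fan with $\kappa=f_s(v)$, whose arc consists of the directions from $v$ to the interval. A lit interval with a line anchor contributes a fan with one direction. By continuity, taking closed arcs restores the finitely many omitted functions. The order of the arcs follows from Theorem 11(1). ∎

**Lemma 13** (proved in Appendix C). *Given the fans of Lemma 12, the set $\mathcal D$ can be computed in $O(n)$ time, as a plane tree made of $O(n)$ arcs of constant complexity, with a formula for $G$ on each arc.*

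*Proof of Theorem 1.* Compute the boundary diagram by Theorem 5. For each component $\mathcal T$, compute $\mathcal D$ by Lemmas 12 and 13, and cut off its rays at the known leaves. By Theorem 11, what remains is $\mathcal T$, together with the function $r$ on it. The region to the right of $\Gamma_i$ is labelled $s_i$. This gives the diagram.

If $J$ is nonempty, each of its points is a center. Otherwise every center lies on $\mathcal V$ (see Appendix A.2), and we minimize $r$ over the $O(n)$ arcs. ∎

## A Extra Material for Section 3, Preliminaries

### A.1 Details on Ties and General Position

Each of (G1)–(G3) fails only for a semialgebraic set of weight vectors of lower dimension. For (G1), finitely many differences of weights are forbidden. For (G2), three differences of weights would have to lie in a semialgebraic image of $P$, or two in an image of $\partial P$. For (G3), a difference of weights would have to be one of the finitely many critical values of $d(\cdot,s)-d(\cdot,s')$ on an edge. The perturbed weight vector is not a zero of any nonzero real polynomial, so it avoids these sets.

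The perturbation is simulated as in [12]. Distances between vertices and sites do not depend on the weights. Every other quantity we use (a switch value, matrix entry, interval endpoint, fan or Voronoi node) is a semialgebraic function of constant complexity in $O(1)$ weights and stored reals. So each test takes constant time. So does taking the limit of an output arc, by sending the infinitesimals to zero, smallest first.

By continuity, the limiting regions cover $P$, and each site is farthest throughout its region. Some regions may shrink to area zero. A center for the perturbed weights converges to a center for the given weights.

The rule of [18] concerns two unweighted edges whose shortest paths from $x$ both end at their common reflex vertex $v$. It declares the edge on the opposite side of the angle bisector to be farther. To follow this rule, shorten every edge site at both ends by a further infinitesimal $\eta_0\gg\eta_1$, adding vertices with straight angles.

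If the path arrives at $v$ at interior angle $\beta\ge\pi/2$ from an edge, then the distance to the shortened edge is $d(x,v)-\eta_0\cos(\min(\beta,\pi))+O(\eta_0^2)$. The angles for the two edges sum to less than $2\pi$, so the edge with the larger angle is farther, as required. No shortest path turns at a new vertex. Hence each path length is a stored real plus at most two terms involving $\eta_0$, and tests still take constant time.

### A.2 Proof of Lemma 4

(1) The set $\mathcal V$ is compact and semialgebraic, and by (G1) it contains no vertex. Where exactly two sites $s,s'$ are farthest, $u_s-u_{s'}\neq0$ by Lemma 3. So $\mathcal V$ is locally a $C^1$ curve with this normal. Since $\langle u_s,u_s-u_{s'}\rangle>0$, the vector $u_s$ points into the region of $s$. By (G2) and (G3), each point of $\mathcal V\cap\partial P$ is the end of one such curve, transversal to $\partial P$.

Where three sites are farthest, their gradients are distinct points of a circle and so are not collinear. Two differences of the three functions are then local coordinates, and exactly three edges meet. A cycle in $\mathcal V$ would enclose a point whose forward ray crosses the cycle, contrary to Lemma 3.

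(2) Suppose that $x\in s$ and $s$ is farthest from $x$. Then $r(x)=w_s$, while $r\ge\max_{s'}w_{s'}$ everywhere. So $s$ is the heaviest site, and the centers are exactly the points of $J$, all of which lie on $s$. The set of centers is geodesically convex, so $J$ is a point or a segment.

(3) We first show that every component of $\mathcal V$ contains a center. Let $x$ minimize $r$ on the component. If $x\in J$, it is a center. If the origin lies in the convex hull of the gradients of the farthest sites at $x$, then $x$ is a center by geodesic convexity.

Otherwise these gradients lie in an open half-plane. Let $u,u'$ be the two extreme ones. The direction $-(u+u')$ is tangent to the bisector of their sites. Both functions decrease in this direction, and a third tied function decreases faster. If $x\in\partial P$, this direction points strictly into $P$, because $-u$ and $-u'$ are distinct, non-opposite starting directions of paths in $P$. So $r$ decreases along an edge of the component, a contradiction.

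If $J$ is empty, every center lies in $\mathcal V$, since a point with a single farthest site can be improved by moving toward that site. The set of centers is connected, so $\mathcal V$ is connected.

If $J$ is nonempty, every component meets $J$. At a point of $\mathcal V\cap J$, property (G3) shows that $J$ extends to exactly one side. So that point is an endpoint of the segment $J$. If both endpoints lie in $\mathcal V$, then the forward ray from the midpoint separates them, and it avoids $\mathcal V$ by Lemma 3. ∎

## B Extra Material for Section 4, Phase I

*Proof of Lemma 7.* Work on one side of $K$. The ***nodes*** of a path are its endpoints and the vertices at which it actually turns. Let $T_a$ and $T_b$ be the trees of shortest paths from $a$ and $b$ to all marks and edges, with these nodes. They have size $O(k)$ and are obtained from the shortest path maps. Store depths and distances from the roots, and prepare both trees for constant-time level ancestor queries [6].

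**Nearby objects have nearby paths.** Between consecutive marks, the turning vertices of $\pi(a,x)$ do not change. Now let $x$ be a mark and let $x'$ be a boundary point very close to it. Then $\pi(a,x')$ retains all the turns of $\pi(a,x)$, and gains at most one. The new turn is at $x$, or at the last vertex that touches the final segment on the side to which that segment moves. A path to an edge is a path to one of its points. It follows that $\pi(a,z)$ and $\pi(a,z')$ have $O(\delta(z,z'))$ nodes after their last common node. The same holds for $b$.

**The lists.** If $\pi(a,z)$ and $\pi(b,z)$ meet, they coincide from their first common point onward. Call that point the ***apex***, and denote it by both $z_a$ and $z_b$. If they do not meet, then $z$ is an edge, and we let $z_a,z_b$ be the ends of the two paths. List the nodes of $\pi(b,z_b)$, followed by the nodes of $\pi(a,z_a)$ in reverse, writing a common apex once.

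These two paths are the walls of the funnel from $K$ to $z$ [13]. A shortest path from $y\in K$ to $z$ goes straight to a node of a wall, tangentially, and then follows that wall. The only other possibility, when $z_a\ne z_b$, is a perpendicular to $z$ between the walls.

At an interior minimizer $y$ in the definition of $C_z(\lambda)$, the unit starting direction of the path has vertical component $\lambda$. So, as $\lambda$ increases, the node used runs through the list in order. The nodes $b$ and $a$ account for minimizers at the ends of $K$. Minimizing $|(0,y)-v|+\lambda y$ gives the formula in (1).

The breakpoint between consecutive nodes of a wall is the vertical component of the unit direction of the tree edge joining them, directed away from the root. The breakpoint between $z_b\ne z_a$ is the vertical component of the outward unit normal of $z$. Use the tree edges and these normals as the labels in (4). A wall turns strictly at its interior nodes, so only the nodes at its ends can have pieces of length zero.

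The apex of a point $z\ne a,b$ is $z$ itself if its two paths arrive in different directions. Otherwise it is the apex of the nearer of its two parents. So all apexes can be found in $O(k)$ time, and level ancestor queries give (2). Between consecutive marks the two parents are fixed, so each piece depends on $z$ through a formula of constant size.

**Comparing two lists.** Let $o$ be the last common node of $\pi(b,z)$ and $\pi(b,z')$. Suppose first that $o$ lies strictly beyond the apex of $z$. Following $\pi(a,z)$ to $o$ and then $\pi(b,z')$ gives a locally shortest path, which must be $\pi(a,z')$. Hence $z$ and $z'$ have the same apex and the same list, and $C_z-C_{z'}$ is constant. The same holds if $o$ lies strictly beyond the apex of $z'$.

Otherwise, the nodes $v$ before $o$ occur in both lists with the same intervals, and $d(v,z)-d(v,z')=d(o,z)-d(o,z')$ for all of them. Only $O(\delta(z,z'))$ nodes of these walls follow $o$. So we may take as the common prefix all but the last $c\,\delta(z,z')$ nodes of the wall from $b$, for a suitable constant $c$. The same argument in $T_a$ gives the common suffix. This proves (3). ∎

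## C Extra Material for Section 5, Phase II

We use the following result on abstract Voronoi diagrams.

**Theorem 14** (Klein and Lingas [16]). *Suppose that each pair of $N$ sites has a bisector, which is an unbounded simple curve dividing the plane into two domains, one for each site. Suppose also that:*

- *any two bisectors intersect in finitely many components;*
- *for every subset of the sites, the Voronoi regions are nonempty and path-connected, and their closures cover the plane;*
- *some unbounded simple curve meets each bisector exactly once, and visits each region exactly once, in a given order.*

*If operations on a constant number of sites take constant time, then the diagram can be constructed deterministically in $O(N)$ time.*

*Proof of Lemma 13.* If a fan has a single direction that also belongs to a neighbouring fan, discard it. This loses nothing, since by (5) two of our affine functions with the same gradient are equal.

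A large circle visits the regions in the right order, but it crosses each bisector twice. We remove this obstacle with a Lorentz transformation, a classical device in the geometry of oriented circles.

**Narrowing the directions.** Rotate the plane so that the angle $\pi$ lies inside a gap. Use coordinates $(y_1,y_2,h)$ in $\mathbb R^3$. For a unit vector $u$ at angle $\theta$, put $\sigma=\tan(\theta/2)$. The half-space $h\ge\langle y,u\rangle$ is
$$(h-y_1)+\sigma^2(h+y_1)-2\sigma y_2\ \ge\ 0 .$$
Let $\Lambda$ be the linear map that multiplies $h+y_1$ by $\rho>0$, divides $h-y_1$ by $\rho$, and fixes $y_2$. It sends this half-space to the one with parameter $\sigma/\rho$.

The epigraph of a fan is a translate of an intersection of such half-spaces. So $\Lambda$ maps epigraphs of fans to epigraphs of fans, and it preserves the order of their arcs. It also maps the upper envelope to the new upper envelope, and preserves which fans attain it at each of its points. We may therefore solve the transformed problem and map the answer back.

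The values of $\sigma$ that occur are bounded, because of the gap. Choose $\rho$ so that all transformed angles lie in $[-\pi/4,\pi/4]$.

**Checking the hypotheses.** Shorten each arc of positive length by an infinitesimal $\varepsilon$ at both ends, so that the arcs become pairwise disjoint. Here $\varepsilon$ is smaller than all earlier infinitesimals. Also perturb the constants $\kappa$ infinitesimally, so that no four fans tie. Number the fans $g_1,\dots,g_N$ by increasing angle.

On a vertical line, the slopes of a fan lie between the sines of the end angles of its arc. So for $i<j$, the function $g_j-g_i$ increases on every vertical line, at a rate bounded away from zero. The bisector $\{g_i=g_j\}$ is therefore the graph of a continuous function of $y_1$. It is semialgebraic of constant complexity, so bisectors meet in finitely many components and operations on a few fans take constant time.

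Fix any subset of the fans, and consider the region where $g_i$ is strictly largest. It meets each vertical line in an interval, by the monotonicity just proved. It contains all sufficiently distant points in any direction of its own arc. If it contains $y$, then it contains the ray from $y$ in a direction attaining $g_i(y)$, and this ray goes to the right. So any two of its points can be joined inside it through a common vertical line. Thus each region is nonempty and path-connected. The closures cover the plane because bisectors are nowhere dense.

A vertical line far to the right, handled symbolically, meets every bisector once and visits the regions in the order $1,\dots,N$. Theorem 14 therefore gives the diagram of the perturbed fans in $O(N)$ time. It has $O(N)$ edges.

**Removing the perturbation.** Keep the edges that separate fans belonging to different functions $G_i$, and take their limits as the new infinitesimals tend to zero. This takes constant time per edge. By continuity, the limits lie in $\mathcal D$.

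Conversely, let $y\in\mathcal D$. Take gradients $u,u'$ of affine functions that belong to two different functions $G_i$ and attain $G(y)$. For $\tau>0$, the first of these two functions is the only maximizer at $y+\tau u$, and the second is the only maximizer at $y+\tau u'$. This remains true under a small perturbation, so a kept edge crosses the segment between those two points. Letting $\tau\to0$ shows that $y$ lies in one of the limits.

Hence the limiting edges, after we contract those of length zero and map back by $\Lambda^{-1}$, form $\mathcal D$. On each of them, $G$ is given by either of its two fans. ∎
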